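\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbf R}
\newcommand{\B}{\mathfrak B}
\newcommand{\M}{\mathcal M}
\newcommand{\SL}{\mathrm{SL}_2(\mathbf R)}
\newcommand{\ER}{\exists\mathbb R}

\title{Branched circle packings of the sphere are universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A triangulation of the sphere and a branch set determine a moduli space of circle packings, that is, of discrete rational functions.
We prove that every set defined by polynomial equations and strict inequalities with integer coefficients is such a moduli space, for a triangulation of bounded degree.
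In particular, every real algebraic set occurs up to homeomorphism.
We also prove that deciding whether a packing with a given branch set exists is complete for the existential theory of the reals, and that for doubly periodic data this question is undecidable.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the spherical case of the existence and uniqueness problem for branched circle packings.
One is given a triangulation of the sphere and asks for circles that are tangent in its pattern, with the neighbors of each circle winding around it a prescribed number of times.
Such packings are the ranges of discrete rational functions.

For triangulations of a disc the theory is well developed.
By [D1], a finite packing exists exactly when every simple closed edge path that encloses branching of total order $k$ has at least $2k+3$ edges.
Dubejko [D2] extended this to infinite triangulations of bounded degree and obtained a branched uniformization theorem, with uniqueness, in the unit disc and in the plane.
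He pointed out there (Remark~4.2) that no satisfactory answer was known for the sphere.
Bowers and Stephenson [BoSt] settled the polynomial case, in which one vertex carries half of the branching.
The existence and uniqueness of discrete meromorphic functions is described in [ACS] as the principal remaining gap in the foundations of the subject; see also [C] and [St2].
A count of parameters suggests finitely many solutions up to M\"obius transformations, as for classical rational functions with given critical points [G].

We show that the general problem is as complicated as solving arbitrary systems of real polynomial equations.
Every set defined by integer polynomial equations and strict inequalities is the moduli space of packings for some triangulation and some branch set (Theorem~4.1).
So uniqueness fails in the strongest sense: the moduli space can be any finite set, any closed smooth manifold, or any real algebraic set (Corollary~4.2).
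The existence problem is complete for the existential theory of the reals (Theorem~4.4).
Unless $\mathrm{NP}=\mathrm{coNP}$, this excludes any criterion which, like the one above, has an efficiently checkable obstruction for each impossible branch set.
For doubly periodic triangulations of the plane, no algorithm decides existence at all (Theorem~4.6).

The key result is Lemma~2.2.
It exhibits a triangulated quadrilateral with eleven interior vertices in which the angle sum at each of two opposite corners is at most $6\pi$, with equality for just one packing.
When copies are glued around a vertex, prescribing the largest possible branching there forces all of them into the extremal position.
One integer thus imposes many real equations, and this defeats the count of parameters.
The copies behave as rigid bars, from which we build linkages of horocycles.

The model for such theorems is the work of Mn\"ev [M] on point configurations and of Kapovich and Millson [KM] on planar linkages.
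For contact graphs of discs with prescribed equal radii, hardness is proved in [LS].
In our problem the radii are free and the pattern is a triangulation, so that without branching there is exactly one solution, by the Koebe--Andreev--Thurston theorem.
We use the edge parameters of [KMT] and the description of flowers by spinors from [MZ].
The reduction of multiplication to inversion comes from [AAM] and [AM], and the removal of crossings by three linear equations from [DKMR].

\section{Preliminaries}

A complex $\K$ is an oriented simplicial triangulation of the sphere, a closed disc, or the plane.
We write $\deg(\K)$ for the supremum of its vertex degrees.
General background is in [St1].

By a \emph{disc} in the Riemann sphere we mean a closed round disc.
Two discs \emph{touch} if they have exactly one common point.
A \emph{circle packing} for $\K$ is a family of discs $D(v)$, one for each vertex, such that $D(u)$ and $D(v)$ touch whenever $uv$ is an edge.
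The M\"obius group acts simply transitively on ordered triples of mutually touching discs.
Such a triple leaves two interstices, of opposite orientations, and to each face we attach the one that is oriented as the face is.
For an oriented face $\langle v,u,w\rangle$, the side of this interstice on $\partial D(v)$ runs in the positive direction from the contact with $D(u)$ to the contact with $D(w)$.
We call this arc the \emph{corner} of the face at $v$.

The corners at an interior vertex $v$ form a loop that goes around $\partial D(v)$ some number $m(v)\ge1$ of times.
This is the \emph{multiplicity} of $v$, and the angle sum at $v$ is $2\pi m(v)$.
The \emph{branch set} of the packing is $\{(v,m(v)-1):m(v)>1\}$.
For a triangulation $\K$ of the sphere, $\M(\K,\B)$ denotes the space of M\"obius classes of packings with branch set $\B$.
It is topologized by fixing the three discs of one face.

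To the disc with center $\nu\in S^2$ and spherical radius $\rho$ we assign the vector $\widehat D=(\cos\rho,\nu)/\sin\rho\in\R^4$.
The \emph{inversive distance}
\[
I(D,D')=\frac{\cos\rho\cos\rho'-\nu\cdot\nu'}{\sin\rho\sin\rho'}
\]
is bilinear in $\widehat D$ and $\widehat D'$.
It is M\"obius invariant and equals $1$ for touching discs.

Let $O$ be the closed lower half-plane, with $\infty$.
Every disc touching $O$ has the form
\[
H(\xi)=\{z:|qz-p|^2\le\operatorname{Im}z\},\qquad \xi=(p,q)\in\R^2\setminus\{0\},
\]
where $\xi$ is unique up to sign and $\infty$ is added when $q=0$.
The point of contact is $p/q$, and $H$ commutes with the action of $\SL$.
A counterclockwise rotation of $\xi$ through $\pi$ moves the contact once around $\partial O$ in the positive direction.
Writing $[\xi,\eta]=\det(\xi,\eta)$, we have
\begin{equation}
I(H(\xi),H(\eta))=2[\xi,\eta]^2-1,
\end{equation}
and the two discs touch if and only if $[\xi,\eta]=\pm1$.

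Suppose a packing is given, and let $u_0,u_1,\dots$ be the neighbors of $v$ in positive order.
Normalize so that $D(v)=O$, and write $D(u_i)=H(\xi_i)$ with $[\xi_i,\xi_{i+1}]=1$.
The counterclockwise angle from $\xi_i$ to $\xi_{i+1}$ lies in $(0,\pi)$.
For any sequence of vectors with consecutive brackets $1$, we call the sum of these angles its \emph{turning}.
The turning at an interior vertex is $\pi m(v)$.
The turning at a boundary vertex depends on the normalization, but whether it is less than, equal to, or greater than a given multiple of $\pi$ does not.

The \emph{parameter} of an interior edge $vu_i$ is the real number $x(vu_i)=[\xi_{i-1},\xi_{i+1}]$.
It satisfies
\begin{equation}
\xi_{i-1}+\xi_{i+1}=x(vu_i)\,\xi_i .
\end{equation}
Both ends of an edge give the same parameter.
Indeed, if $\xi_i=(1,0)$, then $\xi_{i+1}=(s,1)$ and $\xi_{i-1}=-(s',1)$, and the parameter is $s-s'$.
The half-turn about $\sqrt{-1}/2$ exchanges $D(v)$ with $D(u_i)$ and changes the signs of $s$ and $s'$, while the two common neighbors occur at $u_i$ in the opposite order.
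By (1.2), the parameters determine the packing up to a M\"obius transformation.
The turning from $\xi_{i-1}$ to $\xi_{i+1}$ is in $(0,\pi)$ if the parameter is positive, and in $(\pi,2\pi)$ if it is negative.

\begin{lemma}
Let $\xi_0,\dots,\xi_n$ satisfy $[\xi_j,\xi_{j+1}]=1$ and $\xi_{j-1}+\xi_{j+1}=c\,\xi_j$.
If $c\ge2$, the turning is less than $\pi$.
If $c\le-2$, it is greater than $(n-1)\pi$.
If $c=2\cos\alpha$ with $0<\alpha<\pi$, then after applying an element of $\SL$ we have $\xi_j=(\sin\alpha)^{-1/2}(\cos j\alpha,\sin j\alpha)$.
\end{lemma}

\begin{proof}
For $c\ge2$ the numbers $[\xi_0,\xi_j]$, $j\ge1$, are positive, so the turning never reaches $\pi$.
For $c\le-2$ apply this to a mirror image of the sequence $(-1)^j\xi_j$, whose angles are supplementary to the original ones.
In the last case we can arrange the formula for $j=0,1$, and both sides obey the same recurrence.
\end{proof}

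\begin{lemma}
At an interior vertex of degree four and multiplicity $1$ or $3$, the parameters are, in cyclic order, $x,2/x,x,2/x$.
They are positive if the multiplicity is $1$ and negative if it is $3$.
\end{lemma}

\begin{proof}
Here $\xi_{i+4}=-\xi_i$, so $x_i=[\xi_{i-1},\xi_{i+1}]$ satisfies $x_{i+2}=x_i$.
By (1.2), $x_1x_2=[\xi_0+\xi_2,\xi_3]=2$.
The total turning is less than $2\pi$ if $x_1>0$ and greater than $2\pi$ if $x_1<0$.
\end{proof}

Spherical packings are sometimes subjected to further restrictions, and we will take these into account.
The \emph{dual disc} of a face is the disc that contains its interstice and has the three points of contact on its boundary.
Call a packing \emph{tame} if all parameters are positive and all dual discs are smaller than a hemisphere.
In a tame packing the interstices of adjacent faces do not overlap (cf.\ [St2]), and the faces of the carrier are convex spherical triangles.

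\section{Bars and linkages}

\begin{definition}
The \emph{bar} is the complex with vertices $\ell$, $p_0,\dots,p_6$, $q_0,\dots,q_6$ and oriented faces
\[
\langle \ell,p_{i+1},p_i\rangle,\quad
\langle q_0,p_i,p_{i+1}\rangle,\quad
\langle p_0,q_i,q_{i+1}\rangle,\quad
\langle p_6,q_{i+1},q_i\rangle,\qquad 0\le i\le5 .
\]
Its \emph{ends} are $p_0$ and $p_6$, and its \emph{sides} are $\ell$ and $q_6$.
A packing for the bar is \emph{admissible} if $m(q_0)=5$, and $m(p_i)=3$ and $m(q_i)=1$ for $1\le i\le5$.
\end{definition}

To picture the bar, draw the path $p_0\dots p_6$ downwards and join all its vertices to $\ell$ on the left and to $q_0$ on the right.
Continue from $q_0$ to the right along the path $q_0\dots q_6$, and join all its vertices to $p_0$ and $p_6$.
The boundary is the quadrilateral $p_0\,\ell\,p_6\,q_6$, and neither of its diagonals is an edge.
Put $\kappa=2^{1/4}$.

\begin{lemma}
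In every admissible packing for the bar, the turning at each end is at most $3\pi$.
There is one M\"obius class of admissible packings, called extremal, with equality at both ends; in every other class both inequalities are strict.
Extremal packings have the following properties.
\begin{enumerate}
\item $D(\ell)=D(q_6)$ and $I(D(p_0),D(p_6))=3$.
\item The turning at $q_6$ is in $(0,\pi)$, and the turning at $\ell$ is in $(4\pi,5\pi)$.
\item If $[\xi,\eta]=\pm1$, exactly one extremal packing has $D(\ell)=O$, $D(p_0)=H(\kappa\xi)$ and $D(p_6)=H(\kappa\eta)$.
The only other discs that occur in it are $H(\kappa^{-1}(\xi\pm\eta))$ and the disc with vector $\widehat{D(p_0)}+\widehat{D(p_6)}-\widehat O$.
\end{enumerate}
\end{lemma}

We postpone the proof to Section~5 and explain now how the lemma is used.

\begin{definition}
Let $G$ be a simple graph that is the $1$-skeleton of a locally finite cell decomposition of the sphere or the plane, with every face bounded by a simple cycle.
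A \emph{linkage} on $G$ consists of weights $w(u,v)=-w(v,u)\in\{1,-1\}$ on the oriented edges and a positive integer $n(f)$ for each face, such that
\begin{equation}
\prod_i w(v_i,v_{i+1})=(-1)^{n(f)}
\end{equation}
for the positively oriented boundary $v_0,\dots,v_k=v_0$ of each face $f$.
A \emph{realization} is a family of vectors $\xi_v\in\R^2$ such that $[\xi_u,\xi_v]=w(u,v)$ on all edges and each face $f$ has winding number $n(f)$.
Here the \emph{winding number} is $1/\pi$ times the sum of the counterclockwise angles, taken in $(0,\pi)$, from the line $\R\xi_{v_i}$ to the line $\R\xi_{v_{i+1}}$.
\end{definition}

Given a linkage, put a new vertex $f$ in each face, join it to the vertices of that face, and erase the edges of $G$.
Each edge $uv$ leaves a quadrilateral $u\,f\,v\,g$.
Fill it with a correctly oriented copy of the bar, with ends $u,v$ and sides $f,g$.
The result is a simplicial triangulation $\K_G$.
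Let $\B_G$ be the branch set that prescribes the admissible multiplicities inside the bars, together with
\begin{equation}
m(v)=3\deg_G(v),\qquad m(f)=n(f)+4\lambda(f),
\end{equation}
where $\lambda(f)$ is the number of bars in which $f$ plays the role of $\ell$.
In $\K_G$ the degree of $v$ is $8\deg_G(v)$, and the degree of $f$ is at most six times the length of the face.

\begin{proposition}
The M\"obius classes of packings for $\K_G$ with branch set $\B_G$ correspond bijectively to the $\SL$-classes of realizations of the linkage.
The packing of a realization $\xi$ has $D(f)=O$ for all faces and $D(v)=H(\kappa\xi_v)$ for all vertices of $G$, and it is extremal on every bar.
\end{proposition}

\begin{proof}
By Lemma~2.2(3), a realization determines exactly one packing as described.
Each bar contributes $3\pi$ to the turning at each of its ends.
By Lemma~2.2(2), the bar on the edge $v_iv_{i+1}$ of a face $f$ contributes to the turning at $f$ the angle from $\R\xi_{v_i}$ to $\R\xi_{v_{i+1}}$, increased by $4\pi$ if $f$ is its side $\ell$.
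Hence (2.2) holds.

Conversely, take a packing with branch set $\B_G$.
The turning at a vertex $v$ of $G$ equals $3\pi\deg_G(v)$, and it is a sum of $\deg_G(v)$ terms, each at most $3\pi$.
So every bar is extremal.
By Lemma~2.2(1), the discs $D(f)$ all coincide, and we normalize them to be $O$.
Then $D(v)=H(\kappa\xi_v)$, and (1.1) gives $[\xi_u,\xi_v]=\pm1$ on the edges of $G$.
The computation above shows that each face $f$ has winding number $n(f)$.

It remains to choose the signs of the vectors.
If we go around $f$ and choose signs so that consecutive brackets are $1$, we come back to $(-1)^{n(f)}$ times the initial vector.
Thus $\prod_i[\xi_{v_i},\xi_{v_{i+1}}]=(-1)^{n(f)}$, whatever the signs of the $\xi_v$.
By (2.1), the function $[\xi_u,\xi_v]/w(u,v)$ on unoriented edges has product $1$ around every face.
The surface is simply connected, so this function has the form $\sigma_u\sigma_v$ with $\sigma_v=\pm1$.
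Then $(\sigma_v\xi_v)$ is a realization, and it is unique up to a common sign.
Finally, the stabilizer of $O$ in the M\"obius group is $\SL/\{\pm1\}$.
\end{proof}

\section{Polynomial systems as linkages}

A \emph{basic set} is a set of the form
\[
Z=\{X\in\R^N: f_1(X)=\dots=f_r(X)=0,\ g_1(X)>0,\dots,g_{r'}(X)>0\},
\]
where the polynomials have integer coefficients.
A function on a set is \emph{regular} if it is a quotient of polynomials with rational coefficients whose denominator has no zero on the set.
Two sets are \emph{equivalent} if there is a bijection between them that is regular in both directions.

In this section we turn a basic set into a linkage.
The first two steps adapt reductions from [AAM], [AM] and [DKMR].
We give the proofs because we need a particular form of the result.

An \emph{elementary system} consists of real unknowns and of relations among them of the following types:
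\begin{itemize}
\item[(A)] $s'=s+c$, where $c\in\{0,1\}$;
\item[(B)] $s+s''=2s'$;
\item[(C)] $s<s'<s''$ and $(s'-s)(s''-s')=4$;
\item[(D)] $s<s'$.
\end{itemize}
We identify solutions that differ by a common additive constant; equivalently, we set one chosen unknown equal to $0$.
A system is \emph{small} if its relations connect all its unknowns and, in every solution, any two unknowns differ by at most $12$.

\begin{lemma}
Every basic set is equivalent to the solution set of a finite small system, which can be constructed in polynomial time.
\end{lemma}

\begin{proof}
Introduce a variable for each intermediate result in the evaluation of the polynomials.
This gives an equivalent set, in some $\R^N$, defined by conditions of the forms $X_i=1$, $X_i+X_j=X_k$, $X_iX_j=X_k$ and $X_i>0$.
The substitution $u_0=(1+|X|^2)^{-1}$, $u_i=u_0X_i$ is an equivalence of $\R^N$ with the subset of $[-1,1]^{N+1}$ given by
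\begin{equation}
u_0^2+\dots+u_N^2=u_0,\qquad u_0>0 .
\end{equation}
The four kinds of conditions become
\begin{equation}
u_i=u_0,\qquad u_i+u_j=u_k,\qquad u_iu_j=u_0u_k,\qquad u_i>0 .
\end{equation}

Take the $u_i$ as unknowns, together with a ground unknown that is set equal to $0$.
Relations (A) add or subtract $1$.
Relations (B) compute means, negatives and doubles, hence also sums.
Relation (C), applied to $(-u,0,w)$, says that $u>0$ and $w=J(u):=4/u$.
Squares and products are then computed by
\[
u^2=4\bigl(1-J(J(2+u)+J(2-u))\bigr),\qquad
uv=\Bigl(\frac{u+v}2\Bigr)^2-\Bigl(\frac{u-v}2\Bigr)^2 ,
\]
where the first identity holds whenever its right side is defined, that is, for $|u|<2$.
Give the result of each operation a new unknown, and impose (3.1) and (3.2) by relations (A) and (D).

In any solution of this system the $u_i$ satisfy (3.1) and (3.2).
Conversely, such $u_i$ extend uniquely to a solution, by regular functions.
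All numbers that get squared lie in $[-1,1]$, and the partial sums in (3.1) lie in $[0,1]$.
It follows that all unknowns lie in $[-6,6]$.
\end{proof}

\begin{lemma}
Every finite small system can be replaced, in polynomial time, by a small system with an equivalent solution set and the following form.
\begin{enumerate}
\item The unknowns are the vertices of a triangulation $\T$ of the sphere with $\deg(\T)\le12$.
\item Each relation {\rm(B)} or {\rm(C)} occupies a face, and each relation {\rm(D)} occupies an edge.
These closed cells are pairwise disjoint.
\item The relations {\rm(A)} occupy distinct edges, none contained in such a cell.
\end{enumerate}
No new relations {\rm(D)} are introduced.
\end{lemma}

\begin{proof}
We may assume that there are at least two relations, one of them of type (A).
Give each relation its own copies of its unknowns, and draw the relations as a row of disjoint triangles and segments.
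Join the successive copies of each unknown by \emph{wires}, that is, by arcs carrying the relation $s'=s$.
Route the wires outside the triangles and segments, with polynomially many transversal double crossings.

At a crossing, cut both wires and put new vertices $s,u,s',u'$ at the four loose ends, in cyclic order.
Put a new vertex $\mu$ at the crossing point.
In three of the four sectors around $\mu$, draw triangles for the relations
\[
s+u=2\mu,\qquad u+s'=2\mu,\qquad s'+u'=2\mu,
\]
and wire their corners to the vertices they represent.
This needs no crossings.
The three relations say precisely that $s'=s$, $u'=u$ and $\mu=(s+u)/2$.
After subdividing every wire once, we have a connected simple plane graph with degrees at most $4$.

Consider a face of this graph other than the triangle of a relation, and let $v_1\dots v_k$ be its boundary walk.
Insert new vertices $y_1,\dots,y_k$ and the triangles $v_iv_{i+1}y_i$ and $y_{i-1}v_iy_i$.
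Triangulate the polygon $y_1\dots y_k$ by a zigzag, and add the relations $y_i=v_i$.
The resulting complex is simplicial.
Old degrees are at most tripled, and new degrees are at most $6$.
Every unknown of the new system equals an original one or a mean of two of them, so the system is small.
\end{proof}

\begin{proposition}
For a system as in Lemma~3.2, one can construct in polynomial time a linkage $G$ that contains the vertices $P$ of $\T$, and integers $o(P)$, with the following properties.
\begin{enumerate}
\item The vertex degrees and face lengths of $G$ are bounded by an absolute constant.
\item The solutions $s$ correspond bijectively to the $\SL$-classes of realizations.
The class of $s$ has a representative in which $\xi_P=(1,s_P+o(P))$ for the vertices of $\T$ and all vectors are regular functions of $s$.
\item If there is no relation {\rm(D)} and one unknown is set equal to $0$, these vectors are bounded by an absolute constant.
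\end{enumerate}
\end{proposition}

\begin{proof}
We first separate the values at adjacent vertices.
Partition the vertices of $\T$ into \emph{clusters}: the vertex sets of the cells in Lemma~3.2(2), and single vertices.
A cluster is adjacent to at most $30$ others, so we can color the clusters with $0,\dots,30$, giving adjacent ones different colors.
Let $o(P)$ be $40$ times the color, plus a correction.
The corrections at $s,s',s''$ are $0,13,26$ in a relation (B) and $0,2,4$ in a relation (C); all other corrections are $0$.
Put $t_P=s_P+o(P)$.

By smallness, the system is equivalent to the following conditions on $t$.
The ends $P,Q$ of each edge are named in the order of their offsets $o$, or in the order required by (D).
\begin{itemize}
\item[(a)] On an edge with a relation (A), $t_Q-t_P=k$ for a specified integer $k\ge2$.
\item[(b)] On a face $PQR$ with a relation (B), $t_P+t_R=2t_Q$.
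\item[(c)] On a face $PQR$ with a relation (C), $\dfrac2{t_Q-t_P}+\dfrac2{t_R-t_Q}=1$.
\item[(d)] On every edge without a relation (A), $t_P<t_Q$.
\end{itemize}
For (c), note that positive $\alpha,\beta$ satisfy $2/\alpha+2/\beta=1$ exactly when $\alpha,\beta>2$ and $(\alpha-2)(\beta-2)=4$.
The integers $k$ are bounded by an absolute constant.
In every solution $t_Q-t_P\ge1$ on all edges that carry no relation (D).

In describing the linkage we denote a vertex and its vector by the same letter, and we specify weighted edges by their brackets.
A \emph{rod} of weight $k\ge2$ from $Y_0$ to $Y_k$ is a fan of $k$ triangles with
\[
[Y_j,Y_{j+1}]=1\quad(0\le j<k),\qquad [Y_j,h]=1\quad(0\le j\le k).
\]
These equations give $Y_{j+1}=Y_j+h$.
So they are solvable if and only if $[Y_0,Y_k]=k$, and then the solution is unique, with $h=(Y_k-Y_0)/k$.

Replace each edge of type (a) by a rod of weight $k$ from $P$ to $Q$.
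Replace each edge of type (d) by a \emph{rhombus}, which is a face with positively oriented boundary $P,V,Q,V'$ and with
\[
[P,V]=[V,Q]=[Q,V']=[P,V']=1 .
\]
The sequence $P,V,Q,V',-P$ has consecutive brackets $1$.
If the winding number is $1$, it follows that $[P,Q]>0$.
Conversely, if $[P,Q]>0$, the unique solution is $V=(P+Q)/[P,Q]$, $V'=(Q-P)/[P,Q]$, and its winding number is $1$.

Inside each face $PQR$ of $\T$ draw one of the following.
\begin{itemize}
\item In a face of type (b), a vertex $W$ with $[P,W]=1$, $[Q,W]=2$ and $[R,W]=3$, using two rods.
\item In a face of type (c), two vertices $W,W'$ with
\[
[P,W]=[W,Q]=[Q,W']=[W',R]=[W,W']=1 .
\]
\item In any other face, which we call \emph{plain}, a vertex $E$ with $[P,E]=[Q,E]=[R,E]=1$.
\end{itemize}
This gives a simple $2$-connected plane graph $G$ that satisfies (1).

Suppose that vectors satisfy all the edge equations and give every rhombus winding number $1$.
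The vectors at the ends of any edge of $\T$ are then linearly independent.
Hence plain faces with a common edge have the same vector $E$.
At most one face at each vertex of $\T$ is not plain, so the plain faces contain all vertices and are connected to one another through edges.
Thus all the vectors $E$ are equal, and we normalize them to be $(0,1)$.
Now $P=(1,t_P)$ for every vertex of $\T$, and $[P,Q]=t_Q-t_P$.
The remaining freedom in $\SL$ adds a constant to all the $t_P$.

The rods and rhombi express (a) and (d).
The bracket $[(1,t),W]$ is an arbitrary affine function of $t$.
So in a face of type (b) the vector $W$ exists exactly when (b) holds, and it is then unique.
In a face of type (c), put $\alpha=t_Q-t_P$ and $\beta=t_R-t_Q$.
The first four equations give $W=(P+Q)/\alpha$ and $W'=(Q+R)/\beta$.
Then $[W,W']=2/\alpha+2/\beta$, so the fifth equation is (c).
Therefore the families of vectors under consideration correspond exactly to the solutions of (a)--(d).
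All vectors are regular functions of $t$, with only the differences $t_Q-t_P$ along edges as denominators.
This proves (3).

To obtain (2) we must choose the numbers $n(f)$.
For a face $\Delta$ of $\T$, let $U_\Delta\subset\R^3$ be the set of triples that satisfy the conditions attached to $\Delta$ and its three edges.
It is convex or, in case (c), the product of a line with a branch of a hyperbola.
In particular it is connected.
The vectors in the part of $G$ built from $\Delta$ and its edges are continuous on $U_\Delta$, so the winding numbers of the faces in this part are constant there.

If all the $U_\Delta$ are nonempty, let $n(f)$ be these constants.
They satisfy (2.1), by the sign computation in Proposition~2.4.
The two faces of $\T$ at an edge give the same values, since a rod is unique up to $\SL$ and a rhombus has winding number $1$.
If some $U_\Delta$ is empty, the system has no solution, and we take any $n$ that satisfies (2.1) and equals $1$ on the rhombi.
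In both cases (2) follows.
Only finitely many local configurations occur, so $n$ can be read from a fixed table.
\end{proof}

\section{Existence and uniqueness of branched packings on the sphere}

\begin{theorem}
There is an absolute constant $d_0$ with the following property.
For every basic set $Z$ there are a triangulation $\K$ of the sphere with $\deg(\K)\le d_0$, a branch set $\B$, and a homeomorphism
\[
Z\longrightarrow\M(\K,\B).
\]
Under it the inversive distances between the discs are regular functions on $Z$, and the coordinates on $Z$ are regular functions of the inversive distances.
The pair $(\K,\B)$ can be computed in polynomial time from the polynomials defining $Z$.
\end{theorem}

\begin{proof}
Apply Lemma~3.1, Lemma~3.2, Proposition~3.3 and Proposition~2.4 in turn.
We obtain $(\K,\B)$, the bound on the degree, and a continuous bijection $Z\to\M(\K,\B)$.
By Lemma~2.2(3), formula (1.1) and the bilinearity of $I$, all inversive distances are polynomials in the vectors $\xi_v$.
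Their coefficients are rational because $\kappa^4=2$.
So they are regular on $Z$.

For the inverse map, take an edge $PQ$ of type (a), with $t_Q-t_P=k$.
For every vertex $R$ of $\T$, formula (1.1) gives
\[
I(D(R),D(P))-I(D(R),D(Q))=8k(t_R-t_P)-4k^2 .
\]
Hence the differences $t_R-t_P$, and with them the coordinates on $Z$, are regular functions of the inversive distances.
In particular the inverse map is continuous.
\end{proof}

\begin{corollary}
\begin{enumerate}
\item For every number field $F\subset\R$ there is a pair $(\K,\B)$ which has exactly one packing up to M\"obius transformations, and whose inversive distances generate $F$.
\item Every real algebraic set is homeomorphic to some $\M(\K,\B)$.
In particular this holds for every finite set and every closed smooth manifold.
\end{enumerate}
\end{corollary}

\begin{proof}
A real algebraic number is the only point of a basic set, given by its minimal polynomial and an isolating interval.
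Applied to a primitive element of $F$, this proves (1).
Every real algebraic set is homeomorphic to one defined over the real algebraic numbers [PR].
Treating each coefficient as a variable, fixed as above, makes the latter a basic set.
Closed smooth manifolds are diffeomorphic to real algebraic sets by the Nash--Tognoli theorem [BCR, Ch.~14].
\end{proof}

We next show that these phenomena are not caused by large or overlapping faces.
Let $\K^{(k)}$ be obtained from $\K$ by $k$ rounds of inserting a vertex of degree three into every face.
The new vertices are left unbranched.

\begin{lemma}
Restriction is a bijection from the packings for $\K^{(k)}$ with branch set $\B$ to those for $\K$, continuous in both directions.
For every compact set $\mathcal C$ of triples of mutually touching discs there is $k=k(\mathcal C)$ such that each packing for $\K$ with all its faces in $\mathcal C$ extends to a tame packing for $\K^{(k)}$.
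\end{lemma}

\begin{proof}
At a vertex of degree three and multiplicity $1$ we have $\xi_{i+3}=-\xi_i$, so the three parameters equal $1$.
By (1.2), at an old vertex the new vector between $\xi_i$ and $\xi_{i+1}$ is therefore $\xi_i+\xi_{i+1}$.
Thus the new disc must be the one inscribed in the interstice of the face.
This disc does have multiplicity $1$, and the old multiplicities do not change.
That proves the first assertion.

One round increases every old parameter by $2$.
The original parameters are bounded in terms of $\mathcal C$, so all parameters are positive for large $k$.

Now consider the bounded interstice of three unit discs in the plane.
A triple with curvatures $c_1,c_2,c_3$ has a dual disc of curvature $c=(c_1c_2+c_2c_3+c_3c_1)^{1/2}$.
By Descartes' theorem the inscribed disc has curvature $c_1+c_2+c_3+2c$.
It follows that the three new dual discs have curvatures $c+c_i+c_j\ge c+2$.
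So the dual discs shrink uniformly as $k\to\infty$.
The triples in $\mathcal C$ are images of this one under a compact set of M\"obius transformations, and the same conclusion holds for them.
\end{proof}

Consequently, if $Z$ is compact, it is homeomorphic to a space $\M(\K,\B)$ in which every class contains a tame packing.

Recall that $\ER$ is the class of decision problems that reduce in polynomial time to deciding an existential first-order sentence over the ordered field $\R$.
It contains $\mathrm{NP}$; see [SS].
We use the following theorem of [AAM]: it is $\ER$-complete to decide whether a system of equations of the forms $X=1$, $X+X'=X''$ and $XX'=1$ has a solution with all variables in $[1/2,2]$.

\begin{theorem}
It is $\ER$-complete to decide whether a triangulation $\K$ of the sphere has a circle packing with a given branch set $\B$.
The problem remains $\ER$-hard when $\deg(\K)$ is bounded by a suitable absolute constant, whether or not the packing is required to be tame.
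It is also $\ER$-hard to decide whether $\M(\K,\B)$ has more than one point, even if it is known to be nonempty.
\end{theorem}

\begin{proof}
We first show membership in $\ER$.
For a vertex $v$ with neighbors $u_0,\dots,u_d=u_0$, take as unknowns a matrix $g_v\in\mathrm{SL}_2(\mathbf C)$ and vectors $\xi_0,\dots,\xi_d\in\R^2$.
Require $[\xi_i,\xi_{i+1}]=1$ and $g_{u_i}(O)=g_v(H(\xi_i))$.
Each requirement is a fixed semialgebraic condition on a bounded number of variables.
Together they say that the discs $g_v(O)$ form a packing.
The multiplicity $m(v)$ is the number of $i$ for which exactly one of $\xi_i,\xi_{i+1}$ has its argument in $[0,\pi)$.
This count can be expressed by variables with values in $\{0,1\}$.

For hardness, take a system from the theorem of [AAM].
Express each condition $X\in[1/2,2]$ by an equation $(4X-5)^2+Y^2=9$ with a new variable $Y$.
This gives an algebraic set $Z$, and Theorem~4.1 reduces the question whether $Z\ne\emptyset$ to the existence of a packing.

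To make the packing tame we modify the construction.
After the first step in the proof of Lemma~3.1, all coordinates are bounded by an absolute constant.
Hence $u_0\ge2^{-j}$ for an explicit $j=O(\log N)$.
Replace $u_0>0$, which is the only inequality, by $u_0=2^{-j}+y^2$, where $y$ is a new unknown and $2^{-j}$ is computed by halving.
Solvability is unaffected, and the system is small and has no relation (D).
By Proposition~3.3(3) and Lemma~2.2(3), the faces of all the normalized packings lie in a compact set that does not depend on the system.
A fixed number of rounds in Lemma~4.3 makes all these packings tame.
It changes the size and the degree of $\K$ by bounded factors.

Finally, let $Z$ be given by equations $f_i(X)=0$.
The equations $\tau^2=\tau$, $\tau f_i(X)=0$ and $(1-\tau)X=0$ define the disjoint union of $Z$ and a point.
Theorem~4.1 applied to this set proves the last assertion.
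\end{proof}

\begin{remark}
In the criterion of [D1], an impossible branch set is exposed by a single short edge path.
Suppose that on the sphere nonexistence always had a witness, of any kind, that is checkable in polynomial time.
Theorem~4.4 would give $\mathrm{NP}\subset\ER\subset\mathrm{coNP}$, and hence $\mathrm{NP}=\mathrm{coNP}$.
\end{remark}

For infinite complexes the obstruction is unconditional.
A triangulation of the plane with a branch set is \emph{doubly periodic} if both are invariant under a lattice of translations.
Such a pair has a finite description.
Its packings in the sphere, which we do not require to be periodic, are discrete analogues of meromorphic functions with a doubly periodic set of critical points.

\begin{theorem}
No algorithm decides whether a doubly periodic pair $(\K,\B)$ has a circle packing in the sphere.
The same holds for tame packings.
\end{theorem}

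\begin{proof}
By Berger's theorem [B], it is undecidable whether a given finite set of Wang tiles admits a tiling of the plane.
For each square $c$ of the grid and each tile $\tau$, take a variable $u_{c,\tau}$.
Tilings correspond to solutions of
\[
u_{c,\tau}^2=u_{c,\tau},\qquad \sum_\tau u_{c,\tau}=1,\qquad u_{c,\tau}u_{c',\tau'}=0,
\]
where the last equation is imposed when $c,c'$ are adjacent and $\tau,\tau'$ do not match along their common side.
Give each square its own ground unknown, and equate the ground unknowns of adjacent squares.
The operations in the proof of Lemma~3.1 turn these equations into a periodic small system with no relation (D).

Carry out the construction of Lemma~3.2 periodically in the plane.
The plane graph obtained there is locally finite, connected and doubly periodic, so its faces are bounded and can be filled as before.
Pass to a sublattice for which no cluster is adjacent to one of its own translates.
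Then the coloring in Proposition~3.3 can be chosen periodic, and so can all the remaining choices.

The proofs of Propositions~3.3 and~2.4 use only local properties together with the connectedness and simple connectivity of the surface.
They yield a doubly periodic pair $(\K,\B)$ that has a packing if and only if a tiling exists.
As there is no relation (D), a fixed number of rounds in Lemma~4.3 makes the normalized packings tame.
\end{proof}

\begin{remark}
Our branch sets contain adjacent vertices and orders greater than one, as the definitions in [D2] allow.
The theorems do not exclude sufficient conditions for existence, or a simpler theory for special branch sets.
We do not know whether the existence problem remains hard when the branch vertices are simple and far apart.
\end{remark}

\section{Proof of Lemma 2.2}

\begin{proof}[Proof of Lemma 2.2]
Consider an admissible packing.
We show that it is determined by one angle $\theta$, and then maximize the turning at the ends over $\theta$.

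By Lemma~1.2 there are $a,b>0$ such that
\begin{gather*}
x(p_ip_{i+1})=-a,\qquad x(q_iq_{i+1})=b\qquad(0\le i\le5),\\
x(p_i\ell)=x(p_iq_0)=-2/a,\qquad x(q_ip_0)=x(q_ip_6)=2/b\qquad(1\le i\le5).
\end{gather*}
The only other interior edges are $q_0p_0$ and $q_0p_6$.

The neighbors of $q_0$, in positive order, are $p_0,\dots,p_6,q_1$.
Let $\xi_0,\dots,\xi_7$ be their vectors.
Since $m(q_0)=5$, the sequence continues by $\xi_{i+8}=-\xi_i$.
As $[\xi_6,\xi_8]=b>0$, the turning from $\xi_0$ to $\xi_6$ lies in $(4\pi,5\pi)$.
Lemma~1.1 now shows that $-2/a=2\cos(\pi-\theta)$ with $4\pi<6(\pi-\theta)<5\pi$.
It also gives $[\xi_i,\xi_j]=\sin((j-i)(\pi-\theta))/\sin\theta$ for $0\le i,j\le6$.
Thus
\begin{equation}
\frac\pi6<\theta<\frac\pi3,\qquad a=\frac1{\cos\theta},\qquad b=[\xi_0,\xi_6]=-\frac{\sin6\theta}{\sin\theta}.
\end{equation}
By (1.2), $\xi_7=(\xi_6-\xi_0)/b$.
So the parameters $x(q_0p_0)=[\xi_1,\xi_7]$ and $x(q_0p_6)=[\xi_5,\xi_7]$ are both equal to
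\begin{equation}
z=\frac1b\Bigl(1+\frac{\sin5\theta}{\sin\theta}\Bigr).
\end{equation}
Hence $\theta$ determines the M\"obius class of the packing.
Moreover, the sequence of parameters at $p_6$ is the reverse of that at $p_0$.
Reversing a sequence of vectors and reflecting the plane preserves its turning, so it suffices to treat $p_0$.

The neighbors of $p_0$, in positive order, are $\ell,p_1,q_0,\dots,q_6$.
Denote their vectors by $\eta_{-2},\eta_{-1},\eta_0,\dots,\eta_6$.
The turning from $\eta_{-2}$ to $\eta_0$ is less than $2\pi$.
If $b\le1$, then by Lemma~1.1 the turning from $\eta_0$ to $\eta_6$ is less than $\pi$, and the total is less than $3\pi$.

Assume from now on that $b>1$.
Since $\sin6\theta+\sin\theta=2\sin\frac{7\theta}2\cos\frac{5\theta}2$, in the range (5.1) this means
\begin{equation}
\pi/5<\theta<2\pi/7 .
\end{equation}
Define $\varphi\in(0,\pi/2)$ by $\cos\varphi=1/b$.
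By Lemma~1.1 we may take $\eta_j=r(\cos j\varphi,\sin j\varphi)$ for $0\le j\le6$, with $r>0$.
From (1.2) we get $\eta_{-1}=z\eta_0-\eta_1$ and $\eta_{-2}=a\eta_1-(1+az)\eta_0$.
By (5.1) and (5.2),
\[
1+az-\frac ab=1-\frac{\sin5\theta}{\cos\theta\sin6\theta}=\tan\theta\cot6\theta .
\]
Therefore $\eta_{-2}=r(-\tan\theta\cot6\theta,\ \sin\varphi/\cos\theta)$.
This vector has length $r$, because $\cos^2\varphi=\sin^2\theta/\sin^26\theta$.
So there is $\psi\in(0,\pi)$ with
\[
\cos\psi=\tan\theta\cot6\theta,\qquad \sin\psi=\sin\varphi/\cos\theta .
\]
The argument of $\eta_{-2}$ is $\pi-\psi$, and the turning from $\eta_{-2}$ to $\eta_0$ is $\pi+\psi$.
The turning at $p_0$ is thus
\[
\Theta=\pi+\psi+6\varphi .
\]

Write $\theta=\pi/4+\varepsilon$, so that $|\varepsilon|<\pi/20$ by (5.3).
Put $s=\sin\theta$, $c=\cos\theta$, $S=\sin6\varepsilon$ and $C=\cos6\varepsilon$.
Then $\cos\varphi=s/C$ and $\cos\psi=-sS/(cC)$.
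Differentiating with respect to $\varepsilon$ gives
\[
\varphi'\sin\varphi=-\frac{cC+6sS}{C^2},\qquad
\psi'\sin\varphi=\frac{SC+6sc}{cC^2},
\]
and consequently
\begin{equation}
cC^2\sin\varphi\cdot\Theta'=-S(36sc-C)+6c(s-cC).
\end{equation}
Now $36sc-C\ge18\cos(\pi/10)-1>16$.
Since $|6\varepsilon|<\pi/2$, we have $|\sin\varepsilon|\le|S|$ and $1-C\le|S|$, and so
\[
|6c(s-cC)|\le6|s-c|+6(1-C)\le(6\sqrt2+6)|S|\le15|S| .
\]
By (5.4), $\Theta'$ has the sign of $-\varepsilon$ throughout the interval (5.3).
At $\varepsilon=0$ we have $\varphi=\pi/4$, $\psi=\pi/2$ and $\Theta=3\pi$.
Hence the turning at each end is at most $3\pi$, with equality exactly when $\theta=\pi/4$.

It remains to exhibit an admissible packing with equality.
Take the packing of the sphere by six equal discs centered at the vertices of a regular octahedron.
Let $A,A^*$, $B,B^*$ and $E,E^*$ be its opposite pairs, named so that $\langle B,A^*,E\rangle$ is a positively oriented face of the octahedron.
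Assign
\begin{align*}
\ell&\mapsto A,\\
(p_0,\dots,p_6)&\mapsto(B,E,B^*,E^*,B,E,B^*),\\
(q_0,\dots,q_6)&\mapsto(A^*,E,A,E^*,A^*,E,A).
\end{align*}
This is a packing for the bar.
The faces $\langle p_0,q_i,q_{i+1}\rangle$ and $\langle p_6,q_{i+1},q_i\rangle$ go to positively oriented faces of the octahedron, so each of their corners is a quarter of a circle.
The other twelve faces go to negatively oriented ones, and each of their corners is three quarters of a circle.
Hence $m(p_i)=3$ and $m(q_i)=1$ for $1\le i\le5$, and $m(q_0)=6\cdot\frac34+2\cdot\frac14=5$.
So the packing is admissible.
At each end the corners make $2\cdot\frac34+6\cdot\frac14=3$ circuits, so it is extremal.

The corners make half a circuit at $q_6$ and four and a half circuits at $\ell$, which is (2).
Opposite discs have radius $\pi/4$ and antipodal centers, so their inversive distance is $3$.
This gives (1).
The group $\SL/\{\pm1\}$ acts simply transitively on the pairs $(\pm\xi,\pm\eta)$ with $|[\xi,\eta]|=1$, and together with (1.1) this proves the first assertion of (3).
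Finally, $E$ and $E^*$ are the only discs touching all of $A$, $B$ and $B^*$, so in the normalization of (3) they are $H(\kappa^{-1}(\xi\pm\eta))$.
The relation $\widehat A+\widehat{A^*}=\widehat B+\widehat{B^*}$ holds in the regular position.
It persists under M\"obius transformations, which act linearly on these vectors, and it identifies the last disc.
\end{proof}

\end{document}
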